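# The effect of coherence on the transport of magnetized plasma particles under sawtooth driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time radial transport in the Horton drift wave model with a sawtooth ramp of period $\tau$ and secondary waves pulsed for a fraction $1/\nu$ of each ramp. Simulations by Haerter and Viana suggest that the exponent $\alpha$ of the mean square displacement reaches or exceeds 2 for fast ramps, and that stronger chaos lowers it to 1 for slow ramps. We observe that $\alpha\le2$ always, and prove three results. For short pulses and $\tau\ge0.15$, exactly ballistic transport occurs on a dense set of parameters, and $\alpha=2$ is generic in the sense of Baire, however slow the ramp. In open windows of $\nu$, transport is exactly ballistic for a set of periods of Lebesgue density one at $\tau=0$. Finally, for every $\tau$ and $\nu$, an arbitrarily weak random jitter of the drive gives normal diffusion and a positive Lyapunov exponent.

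## I. INTRODUCTION

Drift waves carry particles across the confining field of a magnetized plasma through the $\mathbf E\times\mathbf B$ drift. In Horton's model [1,2], one resonant wave creates a lattice of convective cells, and further waves turn the cell boundaries into a chaotic web. Superdiffusion has been observed numerically in this model [3] and in related ones [4].

Haerter and Viana [5] added a sawtooth ramp to the primary wave and rectangular pulses to the others. Integrating up to $t=10^4$, they found $\alpha$ near or above 2 for fast ramps, $\alpha\to1$ for slow ramps, and a negative correlation between $\alpha$ and the mean Lyapunov exponent. They proposed that the coherence of the field controls the transport. Such runs do not determine the long-time exponent, and we know of no theorem that does so for this model.

For time-periodic systems, ballistic motion is known to arise from accelerator islands born at tangencies [6]. Islands have been constructed rigorously for the standard map [7] and near split separatrices [8], and heteroclinic chaos in cellular flows was established in [9]. The model of [5] has two independent driving frequencies. Its tangles fit the quasiperiodic Melnikov theory of [10], but the results on islands do not apply to it directly.

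Here we show that the second frequency itself produces islands. For $\tau\ge0.15$ it forces a tangency at some wave phase for *every* sufficiently short pulse, so slow ramping cannot give normal diffusion on any open set of such parameters (Theorem 1). For fast ramps we prove ballistic transport on a parameter set of positive measure (Theorem 2). We then show that any jitter of the drive makes the transport diffusive (Theorem 3). This last result has no small parameter and covers all the values simulated in [5]. The passage from resonant to generic periods follows an idea used by Last [11] in quantum dynamics. The proof of Theorem 3 follows a strategy familiar from random flows [12].

Section II sets up the model. Section III treats the mean square displacement under coherent driving. Section IV treats the Lyapunov exponent and the jittered drive, and Section V gives our conclusions.

## II. DRIFT WAVES MODEL

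Guiding centers $z=(x,y)$ obey $\dot x=-\partial_yH$ and $\dot y=\partial_xH$, where $x$ is radial and $y$ is poloidal. With the wave numbers and frequencies of [5], both secondary waves have velocity $-1$ in the frame of the primary wave, and

$$H=30\,\{t/\tau\}\,h+\mathbf 1_{\{t/\tau\}\le\eta}\,G_{\theta+3t},\qquad \eta=1/\nu. \tag{1}$$

Here $\{\cdot\}$ is the fractional part, and

$$h=\tfrac1{30}\sin5x\cos6y,\qquad G_\theta=g(x)\cos(3y+\theta),$$
$$g(x)=A_2\sin(\beta_2-3x)+A_3\sin(\beta_3-2x).$$

The initial wave phase $\theta$ is zero in [5]. Throughout we assume

$$A_2\ne0,\qquad |A_3|\le\tfrac38|A_2|,\qquad g(j\pi/5)\neq0\ \text{ for all }j\in\mathbb Z. \tag{2}$$

The amplitudes $A_2=0.1$ and $A_3=0.033$ of [5] satisfy the first two conditions. The third is necessary for transport: if it fails, the lines $x=j\pi/5 \pmod{2\pi}$ are invariant barriers.

Put $\omega=3\tau$ and $\ell=15\tau$, and let $\phi^u$ be the flow of $h$. One ramp acts by the area-preserving map

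$$f_\theta=\phi^{\ell(1-\eta^2)}\circ K_\theta,$$

where $K_\theta$ is the flow, from $r=0$ to $r=1$, of the Hamiltonian

$$2\ell\eta^2r\,h+\eta\tau\,G_{\theta+\eta\omega r}. \tag{3}$$

Ramp number $n$ uses $f_{\theta+n\omega}$. These maps are analytic in all variables, including $\eta\le0$. They commute with the translations by $L=(2\pi,0)$ and by $(0,2\pi/3)$.

We call $\tau$ *resonant with denominator $q$* if $\omega/2\pi$ is a reduced fraction with denominator $q$. The system is then periodic, with Poincaré map $P=f_{\theta+(q-1)\omega}\circ\dots\circ f_\theta$.

The saddles of $h$ are $(j\pi/5,\ \pi/12+k\pi/6)$, with exponents $\pm1$. They are joined by *edges* $z_e(u)$, along which

$$x=x_e\pm\tfrac15\operatorname{gd}u\quad\text{or}\quad y=y_e\pm\tfrac16\operatorname{gd}u,\qquad \operatorname{gd}u=\int_0^u\operatorname{sech}v\,dv .$$

A directed path alternates horizontal and vertical edges, with a free choice between two directions at each saddle. Hence any two consecutive edges begin a path of 24 edges with total displacement $L$: take 11 steps right, 1 left, 6 up and 6 down. We call this a *radial path*.

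## III. PARTICLE TRANSPORT

### A. Mean Square Displacement

As in [5], let $\sigma^2(t)$ be the average of $|x(t)-x(0)|^2$ over initial points in $[0,\pi]\times[0,2\pi]$. Let $\bar\sigma^2(t)$ be its average over $\theta$. Define

$$\alpha=\limsup_{t\to\infty}\frac{\ln\sigma^2(t)}{\ln t},$$

and define $\bar\alpha$ in the same way from $\bar\sigma^2$. We call the transport *ballistic* if the stronger condition $\liminf\sigma^2(t)/t^2>0$ holds.

Since $|\dot x|\le6+3|A_2|+3|A_3|$, we always have $\sigma^2=O(t^2)$. Fitted exponents above 2 are therefore transients.

**Theorem 1 (slow ramps).** *Let $\mathcal T\subset[0.15,\infty)$ be a compact interval containing no multiple of $\pi/3$. There are $\nu_0$ and $q_0$ with the following properties.*

*(a) For every $\nu\ge\nu_0$ and every resonant $\tau\in\mathcal T$ with denominator $q\ge q_0$, transport is ballistic for a set of phases $\theta$ of positive measure. In particular, $\liminf\bar\sigma^2(t)/t^2>0$.*

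*(b) For every fixed $\theta$, the ballistic parameters $(\tau,\nu)$ are dense in $\mathcal T\times[\nu_0,\infty)$.*

*(c) For every fixed $\theta$, we have $\alpha=2$ on a residual subset of $\mathcal T\times[\nu_0,\infty)$. For every fixed $\nu\ge\nu_0$, we have $\bar\alpha=2$ on a residual subset of $\mathcal T$.*

Part (a) omits only finitely many resonant periods in $\mathcal T$. A set is residual if it contains a countable intersection of dense open sets.

**Theorem 2 (fast ramps).** *There is an unbounded open set of values of $\nu$ for each of which*

$$\lim_{\delta\to0}\frac1\delta\,\big|\{\tau\in(0,\delta):\ \text{transport is ballistic, uniformly in }\theta\}\big|=1 .$$

### B. Splitting of the separatrices

For an edge $e$, define

$$k_e(u)=\frac{d}{du}\Big[g(x)e^{3iy}\Big]_{z=z_e(u)},\qquad C_e(u)=\sum_{n\in\mathbb Z}k_e(u+n\ell)\,e^{in\omega}.$$

Up to nonzero constant factors, which we drop in Lemmas 2 and 3,

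$$k_e=e^{\pm\frac i2\operatorname{gd}u}\operatorname{sech}u\qquad\text{(vertical edges)}, \tag{4}$$

$$k_e=\big[\sin(\chi+3\psi)+\kappa\sin(\chi'+2\psi)\big]\operatorname{sech}u\qquad\text{(horizontal edges)}. \tag{5}$$

Here $\psi=\frac15\operatorname{gd}u$, the phases $\chi,\chi'$ depend on the edge, and $|\kappa|\le1/4$ by (2).

**Lemma 1.** *For small $\eta$, each saddle continues to a hyperbolic orbit of the sequence $(f_{\theta+n\omega})$. Over a compact part of an edge $e$, consider at time zero the unstable curve of its initial saddle and the stable curve of its final saddle. Their separation, measured in $h$, is $\eta\,d_e(u,\theta;\tau,\eta)$. The function $d_e$ is analytic in $(u,\theta,\eta)$, it and its derivatives in these variables are continuous in $\tau$, and*

$$d_e(u,\theta;\tau,0)=-\tau\operatorname{Re}\big[e^{i\theta}C_e(u)\big]. \tag{6}$$

*Proof.* At $\eta=0$ every map equals $\phi^\ell$. The orbits and curves exist by the Hadamard–Perron theorem for sequences of maps [13]. In Perron's construction they are fixed points of a contraction. Since $\omega$ is real, the contraction is uniform for $\theta$ in a complex strip and for small complex $\eta$. This gives analyticity, and also Lipschitz dependence on the maps. Continuity in $\tau$ follows from uniqueness and Montel's theorem.

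The flow $\phi$ conserves $h$, and pulse $n$ changes it by

$$-\eta\tau\operatorname{Re}\big[e^{i(\theta+n\omega)}k_e(u+n\ell)\big]+O(\eta^2).$$

Differentiate at $\eta=0$, then sum over $n<0$ on the unstable curve and over $n\ge0$ on the stable curve. The boundary terms vanish, because $\partial_\eta z_n$ is bounded and $\nabla h(z_n)\to0$. This gives (6). ∎

**Lemma 2.** *On every edge, $M_e=\int k_e(u)e^{iu/5}du\neq0$.*

*Proof.* We use $|\operatorname{gd}u|\le|u|$, $\int\operatorname{sech}u\,du=\pi$ and $\int u^2\operatorname{sech}u\,du=\pi^3/4$. For (4),

$$M_e\ge\int\big(1-\tfrac12(0.7u)^2\big)\operatorname{sech}u\,du>1 .$$

For (5),

$$M_e=E_3\sin\chi+\kappa E_2\sin\chi'+i\,(S_3\cos\chi+\kappa S_2\cos\chi'),$$

where $E_j=\int\cos j\psi\,\cos\frac u5\,\operatorname{sech}u\,du$, and $S_j$ is the same integral with sines in place of cosines.

We have $|E_2|\le\pi$ and $E_3\ge\pi-\pi^3/20>\pi/2$. On $|u|\le5\pi$, the integrand of $S_2$ lies between zero and that of $S_3$. The remaining tails are below $10^{-6}$, and the range $1\le|u|\le2$ alone contributes more than $0.08$ to $S_3$. Thus $|E_2|<2E_3$ and $|S_2|<2S_3$.

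If $M_e=0$, then $|\sin\chi|\le\frac12$ and $|\cos\chi|\le\frac12$, which is impossible. ∎

The next lemma is where the slowness of the ramp enters.

**Lemma 3.** *If $\tau\ge0.15$ and $\sin\omega\ne0$, there are an edge $e$ and a point $u_*$ at which $C_e\ne0$ and $\arg C_e$ has a strict local extremum.*

*Proof.* By analyticity, it suffices to find an interval on which $C=C_e$ does not vanish and $\arg C$ is not monotone.

*Case $2.25\le\ell\le7$.* Take (4) with the plus sign. The sum $R=2\sum_{n\ge1}\operatorname{sech}n\ell$ is below $0.47$, and below $0.09$ if $\ell\ge3.9$. For $0\le u\le\ell/2$, the terms of $C(u)$ satisfy the following bounds.

- The term $n=0$ has real part at least $0.70\operatorname{sech}u$.
- The term $n=-1$ has modulus at most $\operatorname{sech}u$, and its argument is at most $\pi/4+\ell/5$ in absolute value. Its real part is nonnegative for $\ell\le3.9$, and at least $-0.58\operatorname{sech}u$ for $\ell\le7$.
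- The other terms total at most $R\operatorname{sech}u$ in modulus, since $\cosh(u+n\ell)\ge\cosh u\cosh n\ell$ for $n\ge1$, and $\ell-u\ge u$.

Hence $\operatorname{Re}C>0$ on $[0,\ell/2]$.

Because $k_e(-u)=\overline{k_e(u)}$, both $C(0)$ and $e^{i\omega/2}C(\ell/2)$ are real. So $\arg C$ goes from $0$ to $-\omega/2$ on this interval. On the other hand, $k_e'(0)=i/2$ and $|k_e'(u)|\le\operatorname{sech}u$, so $\operatorname{Im}C'(0)\ge\frac12-R>0$. The argument therefore increases at first, and it is not monotone.

*Case $\ell\ge7$.* The zeros of $\cos(\beta_2-3x)$ have spacing $\pi/3$, and the midpoints of horizontal edges have spacing $\pi/5$. Some zero is thus within $\pi/30$ of a midpoint. On that edge we may take $|\chi|\le\pi/10$ in (5). Since $\operatorname{gd}2>1.3017$,

$$0.2\operatorname{sech}u\le \operatorname{sgn}(u)\,k_e(u)\le1.25\operatorname{sech}u\qquad(|u|\ge2). \tag{7}$$

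For $-2\le u\le\ell-2$, write $k_n=k_e(u+n\ell)$. For $n\ge1$ put $r_n=k_n-k_{-n}$, which equals $|k_n|+|k_{-n}|$. By (7), $r_n\le6.4\,e^{-7(n-1)}r_1$, so $\sum_{n\ge2}nr_n\le0.012\,r_1$. It follows that

$$S:=\frac{\operatorname{Im}C}{\sin\omega}=\sum_{n\ge1}r_n\frac{\sin n\omega}{\sin\omega}\in[0.988\,r_1,\ 1.012\,r_1].$$

In particular $C\ne0$. Also $|\operatorname{Re}C-k_0|\le1.006\,r_1$. Hence the function $Y=\operatorname{Re}C/S=\sin\omega\,\cot\arg C$ satisfies $|Y-k_0/S|\le1.02$. We evaluate it at three points.

- At $u=-2$ we have $k_0<0$, so $Y<1.02$.
- At $u=2$ we have $k_0\ge0.053$ and $r_1\le1.25(\operatorname{sech}5+\operatorname{sech}9)<0.0172$, so $Y>2$.
- At $u=\ell-2$ we have $k_0\le0.017$ and $r_1\ge0.053$, so $Y<1.4$.

Thus $Y$, and with it $\arg C$, is not monotone. ∎

### C. From tangencies to ballistic islands

Consider two analytic curves depending on a parameter $\mu$, with signed separation $d(s,\mu)$. They have a *fold* at a zero $(s_0,\mu_0)$ of $d$ if $\partial_\mu d\neq0$ there and the zero curve $\mu(s)$ has a strict local extremum at $s_0$. Equivalently, the curves touch at an isolated point without crossing, and separate at nonzero speed. The notion is thus independent of coordinates. The fold is *quadratic* if $\mu''(s_0)\neq0$.

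We use three known facts about analytic area- and orientation-preserving maps.

**(F1)** Near a saddle with positive multipliers, there are analytic area-preserving coordinates in which the map is $(\xi,\zeta)\mapsto(\Gamma\xi,\zeta/\Gamma)$, with $\Gamma=\Gamma(\xi\zeta)>1$. They depend analytically on parameters [14].

**(F2)** An elliptic fixed point with Diophantine rotation number is Lyapunov stable. No twist condition is needed [15].

**(F3)** In a generic one-parameter unfolding of a quadratic homoclinic tangency, there are open parameter intervals, arbitrarily near the tangency, with an elliptic periodic orbit that follows the homoclinic loop once. This orbit has no resonance of order at most 4, and it has nonzero twist. See [16], which builds on work of Mora and Romero and of Gonchenko and Gonchenko.

**Lemma 4.** *Let $P_\mu$ be an analytic family of such maps, commuting with translation by $L$. Let $O_0,\dots,O_m=O_0+L$ be saddle fixed points with positive multipliers. Suppose that at $\mu_0$ the curves $W^u(O_0)$ and $W^s(O_1)$ have a fold, and that $W^u(O_{i-1})$ meets $W^s(O_i)$ transversally for $2\le i\le m$.*

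*(a) Every neighborhood of $\mu_0$ contains a set of $\mu$ of positive measure for which some $P_\mu^k-L$ has a stable elliptic fixed point. Its orbit can be made to stay arbitrarily long, and arbitrarily close, to each $O_i$.*

*(b) If the fold is quadratic, this holds on an open set of $\mu$, with nonzero twist and no resonance of order at most 4.*

*Proof.* Take charts (F1) at the saddles, the last being the translate of the first. On connection $i$, choose a point on the $\xi$ axis of chart $i-1$ and a later point on the $\zeta$ axis of chart $i$. Let $(\Xi_i,Z_i)$ be the power of $P_\mu$ that joins them.

An orbit segment of $N$ steps in chart $i$ runs from $(\varepsilon_ia_i,b_i)$ to $(a_i,\varepsilon_ib_i)$, where

$$\varepsilon_i=\Gamma_i(\varepsilon_ia_ib_i)^{-N}.$$

By contraction, this defines $\varepsilon_i(a_i,b_i,\mu)$. It is analytic and exponentially small in $N$ on a fixed complex neighborhood. An orbit that closes up after translation by $L$ solves

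$$(\Xi_i,Z_i)(a_{i-1},\,\varepsilon_{i-1}b_{i-1};\mu)=(\varepsilon_ia_i,\ b_i),\qquad i=1,\dots,m, \tag{8}$$

with indices modulo $m$.

Regard $s=a_0$ as free and $\mu$ as unknown. When all $\varepsilon_i=0$, the system is triangular:

- $\Xi_1=0$ determines $\mu=\mu_\infty(s)$, because $\partial_\mu\Xi_1\ne0$.
- $\Xi_i=0$ determines $a_{i-1}$ for $i\ge2$, because $\partial_\xi\Xi_i\neq0$.
- The remaining equations give the $b_i$.

For large $N$, the implicit function theorem gives an analytic arc of solutions over a fixed interval around $s_0$. Along it, $\mu_N(s)\to\mu_\infty(s)$ with all derivatives.

By (F1), the derivative of the $N$-step map in chart $i$ is $\varepsilon_i^{-1}[\operatorname{diag}(1,0)+O(N\varepsilon_i)]$. The trace of the return map is therefore

$$\operatorname{tr}_N(s)=\Big(\prod_i\varepsilon_i\Big)^{-1}\Big[\prod_i\partial_\xi\Xi_i+o(1)\Big], \tag{9}$$

where the product in brackets is evaluated on the limiting arc.

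The factor $\partial_\xi\Xi_1=-\mu_\infty'(s)\,\partial_\mu\Xi_1$ changes sign at $s_0$, and the other factors do not. For large $N$, the trace is thus above $2$ at one end of the arc and below $-2$ at the other. Both $\operatorname{tr}_N$ and $\mu_N$ are analytic and nonconstant. Hence there is a subarc on which $|\operatorname{tr}_N|<2$ and both have nonzero derivative. For almost every corresponding $\mu$ the rotation number is Diophantine, and (F2) proves (a).

For (b), set $\varepsilon_0=\varepsilon_m=0$ in (8), keep the other $\varepsilon_i$, and fix a large $N$. The solutions now describe intersections of $W^u(O_0)$ with $W^s(O_0+L)$. Their zero curve is $C^2$ close to $\mu_\infty$, so it has a nondegenerate extremum. The Jacobian of (8) in the unknowns is still invertible, so the separation of these two curves has nonzero $\mu$ derivative. On the cylinder $\mathbb R^2/\mathbb ZL$ this is a generically unfolded quadratic homoclinic tangency, and (F3) applies. ∎

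### D. Slow ramps: proof of Theorem 1

By compactness of $\mathcal T$, it suffices to work with $(\tau,\eta)$ in a small neighborhood $V$ of $(\tau_0,0)$, where $\tau_0\in\mathcal T$.

*A fold exists at every point of $V$ with $\eta>0$.* Take $e$ and $u_*$ from Lemma 3. By (6), near $u_*$ the equation $d_e=0$ has two branches $\theta=\Theta_j(u;\tau,\eta)$, $j=0,1$, on which $\partial_\theta d_e\neq0$. At $\eta=0$ they are

$$\Theta_j=\pi/2+j\pi-\arg C_e(u).$$

At least one branch moves with $\eta$. To see this, replace $(\eta,\theta)$ by $(-\eta,\theta+\pi+\eta\omega)$. The Hamiltonian (3) changes by

$$\eta^2\tau\omega(1-2r)\,\partial_\theta G_\theta+O(\eta^3).$$

The leading term has zero mean in $r$, and (3) is itself $O(\eta)$. So the ramp maps, and hence the invariant curves, change by $O(\eta^3)$. This gives

$$\Theta_1(u;\tau,-\eta)=\Theta_0(u;\tau,\eta)+\pi+\eta\omega+O(\eta^2).$$

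Therefore $\partial_\eta\Theta_0+\partial_\eta\Theta_1=-\omega$ at $\eta=0$. Choose a branch $\Theta$ with $\partial_\eta\Theta<0$ at $(u_*;\tau_0,0)$.

Suppose that $u_*$ is a maximum of $\Theta$; a minimum is treated in the same way. Choose a small interval $U$ around $u_*$ and shrink $V$. Then $\partial_\eta\Theta<0$ on $U\times V$, and

$$\theta^*(\tau,\eta)=\max_{u\in U}\Theta(u;\tau,\eta)$$

is attained in the interior of $U$. By analyticity it is a strict local maximum. Thus, for $\eta>0$, edge $e$ carries a fold at phase $\theta^*$, with respect to either $\theta$ or $\eta$. The function $\theta^*$ is continuous, and strictly decreasing in $\eta$.

*Every edge has a transversal connection.* For any edge $e'$, Lemma 2 gives

$$\int_0^\ell C_{e'}(u)e^{iu/5}du=M_{e'}\ne0 .$$

Also $C_{e'}(u+\ell)=e^{-i\omega}C_{e'}(u)$, with $\sin\omega\neq0$. So the analytic curve $C_{e'}$ does not lie on a line through the origin, and $\operatorname{Im}(\overline{C_{e'}}\,C_{e'}')\ne0$ at some $u$. For a suitable $\theta$, this $u$ is a simple zero of (6).

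After shrinking $V$, a simple zero persists throughout $V$ for all $\theta$ in a fixed arc. If $q$ is large, every sequence $\theta+n\omega$ enters this arc. Pulling back to time zero, we obtain a transversal connection of $P$ for *every* $\theta$. There are finitely many edges up to translation, so one $q_0$ serves for all of them.

*Part (a).* Extend $e$ to a radial path, and apply Lemma 4(a) with $\mu=\theta$ and $\mu_0=\theta^*$. By stability, each point of the resulting orbit has an open neighborhood on which

$$x(t)-x(0)=\frac{2\pi t}{kq\tau}+O(1).$$

The path visits saddles with $0<x<\pi$ modulo $2\pi$, so a translate of one such neighborhood meets the initial domain in positive area. The transport is therefore ballistic. Fatou's lemma gives the claim for $\bar\sigma^2$.

*Part (b).* Fix $\theta$ and an open rectangle in $V\cap\{\eta>0\}$. Choose $(\tau_1,\eta_1)$ and $(\tau_1,\eta_2)$ in it, with $\eta_1<\eta_2$. For $\tau$ near $\tau_1$, the difference $\theta^*(\tau,\eta_1)-\theta^*(\tau,\eta_2)$ exceeds a fixed $\delta>0$.

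Take such a $\tau$ that is resonant, with $q>\max(q_0,2\pi/\delta)$. Then $\theta^*(\tau,\eta)=\theta+n\omega \pmod{2\pi}$ for some $n$ and some $\eta\in(\eta_1,\eta_2)$. Pull this fold back to time zero, apply Lemma 4(a) with $\mu=\eta$, and conclude as in (a).

*Part (c).* For fixed $t$, both $\sigma^2(t)$ and $\bar\sigma^2(t)$ are continuous in the parameters. For each integer $j\ge2$, the parameters with $\sigma^2(t)>t^2/\ln t$ for some $t>j$ form an open set. It is dense by (b). On the intersection of these sets, $\alpha=2$. The same argument, using (a), applies to $\bar\alpha$. ∎

### E. Fast ramps: proof of Theorem 2

We first find a ballistic island with twist for the averaged Hamiltonian

$$\bar H=15h+\eta\,G_{3t}.$$

This time-periodic step is of the kind studied in [6,8]. We then show that the island survives the second frequency.

*Step 1: the averaged system.* Let $\bar P$ be the map over the period $2\pi/3$. It equals $\phi^{10\pi}$ at $\eta=0$. The calculation of Lemma 1, with an integral in place of the sum, gives the separation

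$$-\frac\eta{15}\operatorname{Re}\big(M_ee^{-iu/5}\big)+O(\eta^2).$$

By Lemma 2, every edge has a transversal connection for small $\eta>0$.

Take consecutive saddles $O_0,O_1,O_2$ on a radial path. Use the chart (F1) at $O_1$, with both edges on the positive axes, and put $J=\xi\zeta$. At $\eta=0$ the invariant $h$ is a function of $J$, equal to $\pm J+O(J^2)$. Along the axes, $-\ln\zeta$ and $\ln\xi$ equal $u$ up to constants. So compact pieces of $W^u(O_0)$ and $W^s(O_2)$ are the graphs

$$J=\eta\,[c_-\sin p+O(\eta)],\qquad J=\eta\,[c_+\sin p'+O(\eta)].$$

Here $c_\pm>0$, while $p=\frac15\ln\zeta$ and $p'=\frac15\ln\xi$ up to additive constants. We may assume $r=c_-/c_+\le1$; otherwise we exchange the two curves and iterate backwards.

After $n$ steps, a point of the first graph has the same $J$, and

$$\ln\xi=\ln J-\ln\zeta+n\,(10\pi+O(\eta)),$$

where $\zeta$ is its initial coordinate. Put $\eta=c\,e^{\mu-10\pi n}$ with a suitable constant $c>0$. As $n\to\infty$, the separation from the second graph, divided by $\eta$, converges with all derivatives to

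$$c_-\sin p-c_+\sin p',\qquad p'=\tfrac15(\mu+\ln\sin p)-p .$$

One branch of zeros is

$$\mu(p)=5p+5\arcsin(r\sin p)-\ln\sin p .$$

Consider the range $5\le\cot p\le10$. There the separation has nonzero $\mu$ derivative on this branch. Also $\mu'>0$ at $\cot p=5$ and $\mu'\le0$ at $\cot p=10$, while

$$\mu''=\frac1{\sin^2p}-\frac{5r(1-r^2)\sin p}{(1-r^2\sin^2p)^{3/2}}\ge26-2>0 .$$

So for every large $n$, the curves $W^u(O_0)$ and $W^s(O_2)$ have a quadratic fold.

Apply Lemma 4(b) to the chain $O_0,O_2,O_3,\dots,O_{24}$. It gives open intervals of $\eta$, accumulating at zero, for which $\bar H$ has an elliptic orbit with twist and

$$z(t+T_0)=z(t)+L,\qquad T_0\in\tfrac{2\pi}3\mathbb N .$$

Fix such an $\eta$.

*Step 2: persistence.* Use $s=\theta/3$ as the phase variable, and identify $(z,s)$ with $(z+L,s+T_0)$. By the KAM theorem, the elliptic orbit is enclosed by a nearby analytic invariant torus with nonzero torsion. Near this torus there are analytic canonical coordinates $(\varphi,I)$, depending periodically on $s$, in which the Hamiltonian is

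$$\rho I+bI^2+O(I^3).$$

Here $b\neq0$ and $(\rho,2\pi/T_0)$ is Diophantine. For almost every $T\in[1,2]$, the vector $\Omega=T(\rho,2\pi/T_0)$ is Diophantine modulo $2\pi$. Fix such a $T$, and write $\mathbf w=(\varphi,2\pi s/T_0)$.

One ramp of (1) differs from the time-$\tau$ map of $\bar H$ by $O(\tau^2)$, uniformly on a complex neighborhood. Take $\tau=T/n$. Then the map $Q_n$ of $(z,s)$ over $n$ ramps converges, on a complex neighborhood of the torus, to the time-$T$ map $Q_\infty$ of $\bar H$.

We use Massetti's version of Moser's normal form for maps [17]. Let $\mathcal U$ be the set of analytic maps

$$(\mathbf w,I)\mapsto\big(\mathbf w+\Omega+O(I),\ I+O(I^2)\big).$$

Every analytic $Q$ sufficiently close to a given element of $\mathcal U$ has a locally unique representation

$$Q=\mathcal S\circ\mathcal G\circ\mathcal R\circ\mathcal G^{-1},\qquad \mathcal S(\mathbf w,I)=\big(\mathbf w+(e_1,e_2),\ e_3+(1+e_4)I\big).$$

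Here $\mathcal R\in\mathcal U$. The map $\mathcal G$ is near the identity and affine in $I$, and its angular part does not depend on $I$. The constants $e_j$ are Lipschitz functions of $Q$.

Apply this to $Q_n$, written in the shifted coordinate $I-I_0$. For $Q_\infty$, the normal form of the Hamiltonian gives $e_1=2bTI_0+O(I_0^2)$. So $e_1$ has opposite signs at two small values of $I_0$. The same holds for $Q_n$ with $n$ large, and hence $e_1=0$ at some $I_0$. The other constants then vanish too.

- The map $\mathcal S^{-1}Q_n$ advances the second angle by exactly $\Omega_2-e_2$, and it has an invariant torus with rotation vector $\Omega$. So $e_2=0$.
- Its Jacobian is the constant $(1+e_4)^{-1}$, while $\mathcal R$ has Jacobian 1 on its invariant torus. Iterating gives $e_4=0$.
- Now $Q_n$ translates the graph $\mathcal G(\{I=0\})$ by $e_3$ in $I$. It preserves the volume that this graph encloses, so $e_3=0$.

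Thus $Q_n$ has an invariant solid torus around the elliptic orbit. In each slice $s=\text{const}$, this is a disc of particles with $x(t)-x(0)=2\pi t/T_0+O(1)$.

The phase $\theta$ corresponds to all the slices $s\in\theta/3+\frac{2\pi}3\mathbb Z$. The elliptic orbit stays longer than $2\pi/3$ near a saddle with $0<x<\pi$ modulo $2\pi$. So one of these discs, translated, lies in the initial domain, and the transport is ballistic uniformly in $\theta$.

We have shown that for almost every $T\in[1,2]$, the period $T/n$ is ballistic for all large $n$. By dominated convergence, the proportion of ballistic periods in $[1/n,2/n]$ tends to 1. Taking $n=2^j$ and summing over $j$ proves the theorem. ∎

## IV. MAXIMUM LYAPUNOV EXPONENT

The maximum Lyapunov exponent of an orbit is

$$\lambda=\lim_{t\to\infty}\frac1t\ln\Big\|\frac{\partial z(t)}{\partial z(0)}\Big\| .$$

Under coherent driving, a large $\lambda$ does not prevent ballistic flight. In Section III D, the edge with the fold also has a transversal connection. Use that connection in (8) instead, with the same numbers of steps. The system is then solvable for every $\mu$ near $\mu_0$, and no factor in (9) vanishes.

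Since $\ln\Gamma_i=q(\ell+O(\eta))$, the resulting orbit has $\lambda=15+O(\eta)+O(1/N)$. It coexists with the elliptic orbit, for which $\lambda=0$, and the two have exactly the same mean radial velocity.

What does remove ballistic transport is a loss of coherence. Let each ramp have its own parameters $c=(a,\eta,\vartheta)$. Here $a$ multiplies the primary wave, $\eta$ is the pulse fraction, and $\vartheta$ is a phase slip at the end of the ramp. We draw $c$ independently for each ramp, uniformly from a bounded open box

$$\mathcal B\subset(0,\infty)\times(0,1)\times\mathbb R .$$

The box may be arbitrarily small and arbitrarily close to the coherent value $(1,1/\nu,0)$.

**Theorem 3 (jittered drive).** *For every $\tau>0$ and every such box, there are $D\in(0,\infty)$ and $\Lambda>0$ such that, from every initial condition,*

$$\mathbb E\,|x(t)-x(0)|^2=2Dt+O(\sqrt t),\qquad \lambda=\Lambda\ \text{ almost surely}.$$

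*Proof.* One ramp acts on $p=(z,\theta)\in\mathbb T^3$ by the volume-preserving map

$$F_c(p)=\big(f_{a,\eta,\theta}(z),\ \theta+\omega+\vartheta\big),$$

where $f_{a,\eta,\theta}$ is $f_\theta$ with $h$ replaced by $ah$. This map is analytic in all $c\in\mathbb R^3$. Lift it to $\mathbb T^3\times SL_2(\mathbb R)$ by $\hat F_c(p,A)=(F_cp,\ D_zf\cdot A)$.

*Step 1: accessibility.* We claim that for every $p$ there is an $n$ such that

$$(c_1,\dots,c_n)\mapsto\hat F_{c_n}\cdots\hat F_{c_1}(p,\mathrm{Id}) \tag{10}$$

has rank 6 somewhere in $\mathbb R^{3n}$.

At $c_0=(0,0,-\omega)$, the map $\hat F_c$ is the identity. Its three derivatives in $c$ there are $\partial_\theta$ and the lifted Hamiltonian fields of $\ell h$ and $\tau G_\theta$. Their Lie algebra contains the field of $\partial_\theta G_\theta$, and that of the Poisson bracket $\{G_\theta,\partial_\theta G_\theta\}=\pm3gg'$. Put $w=(gg')'$. Repeated brackets with $gg'$ give the Hamiltonians

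$$w^jg\cos(3y+\theta),\qquad w^jg\sin(3y+\theta),\qquad j=0,1,2 .$$

Where $gw'\ne0$, the functions $g,\ wg,\ w^2g$ span all 2-jets in $x$. These six Hamiltonians then span all 2-jets in $z$ modulo constants. So the Lie algebra has rank 6 over the set $\mathcal O=\{gw'\neq0\}$. Since $w'=\frac12(g^2)'''$ is a nonzero trigonometric polynomial, $\mathcal O$ omits only finitely many values of $x$.

Every point can be steered into $\mathcal O$. The flow of $h$ changes $x$, except on the lines $x=j\pi/5$ and at the cell centers. On those lines, a short pulse of suitable phase changes $x$, by (2). At a center, such a pulse moves the point, because (2) prevents $g$ and $g'$ from vanishing together.

We now use Krener's argument [18]. Among all sequences of controls ending over $\mathcal O$, choose one at which (10) has maximal rank. The local image is a manifold. Appending a control near $c_0$ cannot raise the rank, so the three fields are tangent to this manifold. Their brackets are then tangent too, so its dimension is 6. This proves the claim.

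Appending controls does not lower the rank, so by compactness one $n$ serves for all $p$. By analyticity, (10) has rank 6 at almost every point of $\mathcal B^n$. The law of its image is therefore absolutely continuous. Outside a set of controls of arbitrarily small measure, it is a submersion for all nearby starting points. So the law of $p_n$ depends continuously on $p_0$ in total variation.

*Step 2: mixing.* Let $\mathcal Pv=\mathbb E\,v\circ F_c$. By Step 1 and the Arzelà–Ascoli theorem, $\mathcal P^n$ is compact on $C(\mathbb T^3)$.

Suppose $\mathcal Pv=\gamma v$ with $|\gamma|=1$. Volume preservation gives $\int\mathbb E|v\circ F_c-\gamma v|^2=0$, so $v\circ F_c=\gamma v$ for all $c\in\mathcal B$. The set reached in $n$ steps from any point has nonempty interior. Hence each value of $\gamma^nv$ is taken by $v$ on an open set. So $v$ has countably many values, and being continuous it is constant.

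Since $\|\mathcal P\|=1$, the eigenvalue 1 has no Jordan block. Therefore $\mathcal P^k$ converges exponentially to the volume average.

*Step 3: diffusion.* Let $\Delta(p)$ be the expected radial displacement in one ramp. Its volume average is zero, because the flow preserves area and $\partial_yH$ has zero spatial mean. So $\Psi=\sum_{k\ge0}\mathcal P^k\Delta$ is continuous, and $x_k+\Psi(p_k)$ is a martingale with bounded increments. By Step 2, the variances of its increments converge exponentially to a constant $2D\tau$. This gives the stated asymptotics.

If $D=0$, the continuous function $x+\Psi$ on $\mathbb R^3$ is invariant under every $F_c$ with $c\in\mathcal B$. As in Step 2, it is constant. This is impossible, since $\Psi$ is bounded.

*Step 4: chaos.* The chain is ergodic by Step 2, so $\lambda$ equals a constant $\Lambda\ge0$ almost surely for almost every $p_0$. Since the law of $p_n$ is absolutely continuous, this holds for every $p_0$.

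Suppose $\Lambda=0$. Ledrappier's theorem [19] then gives probability measures $m_p$ on the projective line, measurable in $p$, such that

$$(D_zf)_*m_p=m_{F_cp}\quad\text{for almost every }(p,c).$$

Iterate this identity $n$ times and use Step 1. For almost every $p$, the pairs $(p',A)$ with $A_*m_p=m_{p'}$ form a set of positive measure. By Fubini's theorem, the stabilizer of $m_p$ has positive Haar measure. It is thus an open subgroup, and so it is all of $SL_2(\mathbb R)$. This group preserves no probability measure on the projective line. Hence $\Lambda>0$. ∎

## V. CONCLUSIONS

The long-time behavior of the sawtooth-driven Horton model confirms part of the picture in [5] and corrects the rest. Fast ramps do sustain coherent streamers: in open windows of pulse width, most short periods give exactly ballistic transport. There is no asymptotic regime with $\alpha>2$. Slow ramps do not robustly restore normal diffusion, since for short pulses the ballistic parameters are dense and $\alpha=2$ is generic. The suggestion that coherence governs transport holds in a precise form, because an arbitrarily weak jitter lowers $\alpha$ from 2 to 1 at every one of these ballistic parameters.

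Some questions remain open. Theorems 1 and 2 require short pulses, with thresholds that we have not made explicit, so we do not claim them for the range $1\le\nu\le5$ shown in [5]. The islands of Theorem 1 may be far too small to detect by $t=10^4$, so they do not contradict the finite-time correlation reported there. The residual set in that theorem may have measure zero. For the coherent drive, we have not determined $\alpha$ at a Lebesgue-typical slow ramp, nor proved that the mean Lyapunov exponent is positive.
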